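\documentclass[aps,pre,preprint,eqsecnum,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The mass of particle clusters in random flows with a finite
correlation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The statistics of the mass of particles in a cell of the size of the
velocity correlation length is determined for a compressible random flow in
unbounded space. The flow is smooth, bounded, homogeneous and isotropic, and
it has a finite correlation time and length. Neither the compressibility nor
the correlation time is assumed to be small. It is proved that at a positive
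diffusivity all moments of the number density remain bounded in time, so that
there is no clustering instability. The stationary distribution of the cell
mass has an exponential tail, and the scale of this tail is found as a
function of the P\'eclet number $\Pe$. If the Lyapunov exponent is positive,
the scale remains of the order of the mean mass as $\Pe\to\infty$. If it is
negative, the scale is of the order of $\Pe^{p/2}$, where $p>0$ is the order
at which the moment of the stretching factor equals one. In both cases the
upper and lower bounds agree up to constant factors. At the transition the
scale lies between $\ln\Pe$ and $\ln^2\Pe$.
\end{abstract}

\maketitle

\section{Introduction}

Droplets, aerosols and floating particles move with a compressible velocity
even when the carrier fluid is incompressible \cite{M87,CDGS04}, and they
gather in clusters. This effect enters the theory of rain initiation, of
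sprays and of pollutant transport (see the reviews \cite{S03,BGM24}). In such
problems one needs to know how many particles a single eddy can collect, and
how rarely this happens.

Elperin, Kleeorin, L'vov, Rogachevskii and Sokoloff \cite{EKLRS02}, developing
Ref.~\cite{EKR96}, described clustering as an instability. From an
approximate equation for the pair correlation function they concluded that a
finite correlation time makes the second moment of the number density grow
exponentially at a finite Schmidt number, once the compressibility exceeds a
threshold. In their theory only nonlinear effects stop the growth. Balkovsky,
Falkovich and Fouxon \cite{BFF01} argued instead that diffusion saturates the
moments. Bec, Gaw\c{e}dzki and Horvai \cite{BGH04} related the distribution
of mass inside a correlation cell to the fluctuations of the stretching
rates. These theories rest on physical arguments, and they concern scales
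below the correlation length.

Rigorous results in unbounded space deal mainly with the second moment. For
white-in-time flows without diffusion, the fate of the mass and of transported
volumes is governed by the sign of the Lyapunov exponent
\cite{LJ85,BH86,DLJ88,DS09}; a negative exponent leads to the coalescence of
paths \cite{WM03}. Dunlap and Gu \cite{DG22} constructed a square integrable
stationary density for white-in-time flows at a fixed diffusivity. Related
results hold for random walks in space-time random media \cite{RS05,DP25}.
For Gaussian flows with a finite correlation time, Komorowski \cite{K26}
recently constructed the stationary law of the Lagrangian velocity. The tail
of the mass distribution is known to be exponential in solvable lattice
models \cite{CLMNW96,TLD17}, while a faster decay was proposed for a model of
ejection from eddies \cite{BC07}. Such lattice models have no Lyapunov
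exponent and no diffusive scale. To our knowledge, the dependence of the tail
on the diffusivity in a smooth flow has not been established.

In this paper we determine this dependence for flows with a finite
correlation time, at arbitrary compressibility. We prove a bound on all
moments which is \textit{uniform in time}, and which excludes the
instability. We show that the tail of the cell mass is \textit{exponential},
and we find its scale up to a constant factor for both signs of the Lyapunov
exponent. In particular, in a chaotic flow the tail stays exponential, with a
rate of order one, when the diffusivity tends to zero.

Several tools are borrowed. The martingale property of transported volumes is
classical \cite{BH86,DS09}, and so is the description of mixing as a random
motion of wave vectors \cite{K68,AFOG96}. Negative Sobolev norms were used to
prove mixing by random incompressible flows in Ref.~\cite{BFP24}. The lower
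bound on the tail uses a weak biasing of the flow, as in macroscopic
fluctuation theory \cite{BDGJL15}. The main new step is a functional of the
dual passive scalar whose mean decrease dominates its own fluctuations, with
the correct dependence on the P\'eclet number.

\section{Qualitative analysis and the main result}

\subsection{Basic equations and the model of the velocity field}

The number density, in units of its mean, obeys
\begin{equation}
\partial_t n+\nabla\cdot(nv)=D\Delta n,\qquad n(0,x)=1,\qquad
x\in\mathbb R^d,\quad d\ge2 .
\end{equation}
The particle velocity $v(t,x)$ is a renewing random field with the following
properties.
\begin{itemize}
\item[(i)] Its restrictions to the time intervals $[j,j+1)$ are independent
and identically distributed.
\item[(ii)] Its law is invariant under translations, rotations and
reflections of space.
\item[(iii)] On each interval, $v$ and its spatial derivatives up to the
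third order are continuous and bounded by a nonrandom constant.
\item[(iv)] Its restrictions to two regions of space at a distance greater
than one are independent.
\item[(v)] With positive probability, the flow over one interval does not
preserve volume.
\end{itemize}
Independent, randomly oriented smooth eddies placed at the points of a
Mat\'ern hard-core process give an example. In these units $\Pe=1/D$, and
$\ell=D^{1/2}$ is the diffusive scale. We take $D\le1$ and observe the
density at integer times $t$. The letters $c$ and $C$ denote positive
constants which depend only on $d$ and on the law of $v$.

Let $f_W(x)$ be the position at time one of a particle which starts at $x$
and obeys $dX=v(t,X)\,dt+\sqrt2\,\ell\,dW$, where $W$ is a Wiener process.
Let $f$ be the same map for $D=0$, and put $J=\nabla f(0)$,
$J_W=\nabla f_W(0)$. Angular brackets denote the average over $v$, an overbar
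the average over Wiener paths, and $\E$ both averages. We write
$\int_k=\int d^dk/(2\pi)^d$ and $\|W\|=\sup_t|W(t)|$.

Gronwall's inequality gives
\begin{equation}\label{gron}
|\nabla f_W|+|\nabla f_W^{-1}|+|\nabla^2f_W|\le C,\qquad
|f_W-f|+|\nabla f_W-\nabla f|\le C\ell\|W\| .
\end{equation}
Near a point $x$, the map $f_W$ and its inverse depend only on the velocity
within the distance $C(1+\|W\|)$ from $x$. Hence the covariances of the
Wiener-averaged fields used below are bounded by $Ce^{-cr^2}$. For $D=0$ they
have compact support.

We also use the following known estimate \cite{DM10,MPZ21}. Let $b(t,z)$ be
Lipschitz in $z$ with $b(t,0)=0$. Then the solution of
$dZ=b(t,Z)\,dt+\sqrt2\,dW$, $Z(0)=0$, has at time one a density
\begin{equation}\label{gauss}
\le C\exp(-|z|^2/C),
\end{equation}
where $C$ depends only on $d$ and on the Lipschitz constant. For every
realization of $v$ this applies to $Z=[f_W(x)-f(x)]/\ell$.

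For a unit vector $e$, let $\zeta=|Je|$ be the stretching factor. By isotropy
its law does not depend on $e$ and coincides with that of $|J^Te|$. Fix
$L\ge2$ such that the singular values of $J$ and $J_W$ lie in $[1/L,L]$. The
successive stretching factors of a line element are independent copies of
$\zeta$, so the top Lyapunov exponent is
\[
\lambda=\la\ln\zeta\ra .
\]
The matrix $J-1$ is the gradient of a homogeneous field and has zero mean.
With (v) this gives
\begin{equation}\label{zeta}
\la\zeta\ra\ge1,\qquad \la\zeta^2\ra=1+\la|(J-1)e|^2\ra>1 .
\end{equation}
If $\lambda<0$, convexity yields a unique $p\in(0,1]$ such that
\begin{equation}
\la\zeta^p\ra=1 ,
\end{equation}
and $\la\zeta^a\ra<1$ for $0<a<p$. If $\lambda>0$, we fix $s\in(0,1/2]$ with
$\la\zeta^{-s}\ra<1$. If $\lambda\le0$, we put $s=0$.

\subsection{The dual passive scalar}

Let $Ph(x)=\overline{h(f_W(x))}$, and let $P_j$ be this random operator for
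the $j$th interval. Then $\int n(t,x)h(x)\,dx=\int P_1\cdots P_th\,dx$. The
$P_j$ are independent and identically distributed, so their order may be
reversed. Therefore $\int n(t,x)h(x)\,dx$ has the same law as
\begin{equation}
N_t=\int h_t\,dx,\qquad h_t=P_th_{t-1},\qquad h_0=h .
\end{equation}
Throughout, $h$ is integrable and $0\le h\le1$. These properties pass to
$h_t$. Homogeneity gives $\la\int Ph\ra=\int h$, so $N_t$ is a nonnegative
martingale. We denote by $m_t$ the mass in a unit cube, which corresponds to
the indicator function of that cube. Its mean is one.

\subsection{Qualitative picture}

The argument of this subsection is heuristic and is not used in the proofs.
The integral $N_t$ fluctuates only while $h_t$ varies on the scale of the
flow. Much finer filaments sample compressions and expansions equally. The
logarithm of a wave number of $h_t$ performs a random walk with the drift
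$\lambda$, and the mode is absorbed by diffusion at $k\sim1/\ell$. Let $M$ be
the mean number of its returns to $k\sim1$. The gambler's ruin problem gives
$M\sim1$ for $\lambda>0$, $M\sim\ln(1/\ell)$ for $\lambda=0$, and
$M\sim\ell^{-p}$ for $\lambda<0$.

Every return contributes to the variance of $N_t$. A region of volume $x$
consists of about $x$ independent cells, so the variance of its mass is about
$Mx$. Doubling this mass then has a probability $\exp(-x/M)$ by order of
magnitude in the exponent. One expects the same law for collecting the mass
$x$ in one cell.

\subsection{Statement of the result}

Define
\begin{equation}
(M_-,M_+)=
\begin{cases}
(1,\;1), & \lambda>0,\\
(\ln\Pe,\;\ln^2\Pe), & \lambda=0,\\
(\Pe^{p/2},\;\Pe^{p/2}), & \lambda<0 .
\end{cases}
\end{equation}

\begin{theorem}
Assume (i)--(v). There are $c,C,D_0>0$ such that the following statements
hold for all $0<D\le D_0$ and all integers $q\ge2$.

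(a) For every $t$ and every integrable $h$ with $0\le h\le1$,
\begin{equation}\label{main}
\Big\la\exp\Big[\frac c{M_+}\int n(t,x)h(x)\,dx\Big]\Big\ra
\le\exp\Big[\frac C{M_+}\int h\,dx\Big].
\end{equation}
The cell mass $m_t$ converges in law, with all its moments, to a variable
$m$.

(b) The moments and the tail of $m$ satisfy
\begin{equation}\label{mom}
(cM_-)^{q-1}\le\la m^q\ra\le q!\,(CM_+)^{q-1},
\end{equation}
\begin{equation}\label{tail}
-\frac C{M_-}\le\liminf_{x\to\infty}\frac{\ln\Prob(m>x)}x
\le\limsup_{x\to\infty}\frac{\ln\Prob(m>x)}x\le-\frac c{M_+} .
\end{equation}

(c) The number density satisfies
\begin{equation}\label{dens}
\sup_t\la n^q(t,x)\ra\le q!\,(CM_+\Pe^{d/2})^{q-1}.
\end{equation}
If $\lambda<0$, the left side is also at least $(c\,\Pe^{(d+p)/2})^{q-1}$.

If $\lambda>0$, statements (a) and (b) hold for $D=0$ as well.
\end{theorem}

Section~\ref{s:upper} proves the upper bounds and Sec.~\ref{s:lower} the
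lower bounds. Three technical lemmas are proved in the Appendices.

\section{Saturation of the moments}\label{s:upper}

\subsection{Transfer over the spectrum}

Let $W$ and $W'$ be independent. By Bochner's theorem, the formula
\begin{equation}\label{Pi}
\E\exp\{ik\cdot[f_{W'}(r)-f_W(0)]\}=\int e^{ik'\cdot r}\,\Pi(k,dk')
\end{equation}
defines a positive measure $\Pi(k,\cdot)$ of mass at most one. The same
formula with $W'=W$ defines a probability measure $\Pi_*(k,\cdot)$. We write
$\Pi G(k)=\int G(k')\Pi(k,dk')$, and we put $\gamma=1-\Pi1$. Thus $\Pi$ is
the transition kernel of a Markov chain of wave vectors, which is absorbed
with the probability $\gamma(k)$.

With $R=f_{W'}(r)-f_W(0)$, homogeneity gives
\[
\Big\la\int Ph(x)Ph(x+r)\,dx\Big\ra=\E\int h(y)h(y+R)\,dy
=\int_k|\hat h(k)|^2\,\E e^{ik\cdot R}.
\]
Hence, for any bounded $G$,
\begin{equation}\label{transfer}
\Big\la\int_kG\,|\widehat{Ph}|^2\Big\ra=\int_k(\Pi G)\,|\hat h|^2 .
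\end{equation}

Let $S_t(k)$ be the spectral density of $n(t,x)-1$. Given $h_u$, the variance
of $N_{u+1}$ is $\int_kS_1|\hat h_u|^2$. Adding the variances of the
martingale increments and using Eq.~(\ref{transfer}), we obtain
\begin{equation}\label{St}
S_t=\sum_{u=0}^{t-1}\Pi^uS_1 .
\end{equation}
These functions increase with $t$ to a limit $S_\infty$.

\begin{lemma}\label{l:chain}
(a) $\Pi\le\Pi_*$ as measures, and
$c\min(1,Dk^2)\le\gamma(k)\le C\min(1,Dk^2)$.

(b) $\int|k'|^2\,\Pi_*(k,dk')=[\la\zeta^2\ra+O(\ell)]k^2$ and
$\int|k'|^4\,\Pi_*(k,dk')\le C(k^2+k^4)$.

(c) Let $|\phi'(\kappa)|\le(1+\kappa)^{\mu-1}$ for $\kappa\ge0$, where
$-1/2\le\mu\le1$ and $\mu\ne0$. If $K\ge1$, $|k|\ge1$ and
$\kappa=|k|/K\ge\epsilon$, then
\[
\Big|\int\phi(|k'|/K)\,\Pi_*(k,dk')-\la\phi(\zeta\kappa)\ra\Big|
\le C_{\epsilon,\mu}\,\kappa^\mu\,(\ell+|k|^{-1/2}).
\]

(d) For every $K$ there is $c_K>0$ such that $S_2(k)\ge c_Kk^2$ for
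$|k|\le K$ and all sufficiently small $D\ge0$.
\end{lemma}

The proof is given in Appendix~\ref{a:chain}.

\subsection{A spectral weight which decreases on average}

Put
\begin{equation}
\omega(k)=\min(k^2,|k|^{-s}),\qquad \cD(h)=\int_k\omega\,|\hat h|^2 .
\end{equation}

\begin{lemma}\label{l:weight}
For $D\le D_0$ there is a smooth radial function $G\ge0$ such that
\begin{equation}\label{symbol}
|\partial^\alpha G(k)|\le C_\alpha(1+|k|)^{-s}\quad\text{for all
multi-indices }\alpha,
\end{equation}
\begin{equation}\label{drift}
\Pi G\le G-\frac c{M_+}\,\omega .
\end{equation}
The constants do not depend on $D$.
\end{lemma}

\begin{proof}
\textit{Linearized flow.} Write
$\cA\phi(\kappa)=\la\phi(\zeta\kappa)\ra-\phi(\kappa)$. Let $\psi(\kappa)=0$
for $\kappa\le1$. For $\kappa\ge1$ define $\psi$, together with two
exponents, by
\[
\begin{array}{llll}
\lambda>0:\quad & \psi=1-\kappa^{-s}, & \nu=-s, & \mu=-s,\\
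\lambda=0: & \psi=\ln^2\kappa, & \nu=0, & \mu=1/4,\\
\lambda<0: & \psi=\kappa^p-\kappa^{3p/4},\quad & \nu=3p/4,\quad & \mu=p .
\end{array}
\]
For $\kappa\ge L$ a direct computation gives $\cA\psi=c\kappa^\nu$ with
$c>0$. Moreover, $\cA\psi\ge0$ everywhere. For $\lambda\ne0$ this holds
because $\psi$ is the positive part of a function on which $\cA$ is positive.
For $\lambda=0$ it is Jensen's inequality in the variable $\ln\kappa$.

Next, $\cA\min(\kappa^2,L^4)$ equals $(\la\zeta^2\ra-1)\kappa^2$ for
$\kappa\le L$, vanishes for $\kappa\ge L^3$, and is bounded in between. Hence
for a small $\delta>0$ the nondecreasing function
$\phi_0=\psi+\delta\min(\kappa^2,L^4)$ satisfies
$\cA\phi_0\ge c\min(\kappa^2,\kappa^\nu)$.

Put $\kappa_1=\infty$ if $\lambda>0$, and $\kappa_1=1/\ell$ otherwise. Take a
smooth probability density $\eta$ supported in $[1,2]$, and set
\[
\phi(\kappa)=\int\phi_0\big(\min(\kappa u,\kappa_1)\big)\,\eta(u)\,du .
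\]
This function is smooth and nondecreasing. It equals $c_0\kappa^2$ for
$\kappa\le1/2$, and it obeys $|\phi'|\le C(1+\kappa)^{\mu-1}$ and
$c\le\sup\phi\le CM_+$. The averaging over $u$ commutes with $\cA$, so
\begin{equation}\label{lin}
\cA\phi\ge c\min(\kappa^2,\kappa^\nu)\qquad
\text{for }\kappa\le\kappa_1/(2L).
\end{equation}

\textit{Actual flow.} Let $w(k)=\phi(\kappa)$ with $\kappa=|k|/K$. Since
$\phi(\kappa)\ge c_0\kappa^2(1-4\kappa^2)$ everywhere,
Lemma~\ref{l:chain}(b) gives
\[
\Pi_*w\ge c_0\kappa^2\,[\la\zeta^2\ra-C(\ell+K^{-2}+\kappa^2)] .
\]
By Eq.~(\ref{zeta}), $\Pi_*w-w\ge c\kappa^2$ for $\kappa\le\epsilon$,
provided that $\epsilon$, $\ell$ and $1/K$ are small. Fix such an $\epsilon$.

For $\epsilon\le\kappa\le\kappa_1/(2L)$ we use Lemma~\ref{l:chain}(c). Its
error is at most $C_\epsilon\kappa^\nu(\ell^{1/2}+K^{-1/2})$. Indeed,
$\mu=\nu$ if $\lambda>0$, while for $\lambda\le0$ we have
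$\ell\le(\ell/\kappa)^{1/2}$ and $\mu-1/2\le\nu$. Fix $K$ large and then
$D_0$ small, so that this error is less than half of the right side of
Eq.~(\ref{lin}). We obtain
\begin{equation}\label{sub}
\Pi_*w\ge w+c\,\omega\qquad\text{for }\kappa\le\kappa_1/(2L).
\end{equation}

\textit{Diffusion.} If $\lambda>0$, take $G=\sup w-w$. It is proportional to
$|k|^{-s}$ at large $|k|$, so Eq.~(\ref{symbol}) holds. Equation~(\ref{drift})
follows from $\Pi G\le\Pi_*G$ and Eq.~(\ref{sub}).

If $\lambda\le0$, Lemma~\ref{l:chain}(a) gives $\gamma\ge c_1>0$ for
$\kappa>\kappa_1/(2L)$. Take $M_+G=(1+2/c_1)\sup w-w$. The measure
$\Pi_*-\Pi$ is positive and has mass $\gamma$, so
\[
M_+(\Pi G-G)\le w-\Pi_*w-(2\gamma/c_1)\sup w .
\]
For $\kappa\le\kappa_1/(2L)$ the right side is at most $-c\omega$ by
Eq.~(\ref{sub}). For larger $\kappa$ it is at most $-\sup w\le-c\omega$.
Finally, differentiating under the integral that defines $\phi$ bounds each
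derivative of $w$ by a constant times $\sup w$. This gives
Eq.~(\ref{symbol}).
\end{proof}

\subsection{The exponential bound}

Consider the functional
\begin{equation}
\Phi(h)=\int h\,dx+\int_kG\,|\hat h|^2 .
\end{equation}
Its fluctuations during one interval are controlled by the same quantity
$\cD(h)$ that measures its mean decrease.

\begin{lemma}\label{l:fluct}
Let $G$ be real and even and satisfy Eq.~(\ref{symbol}). Then for all
$0\le D\le1$ and all real $\theta$,
\[
\ln\big\la\exp\{\theta[\Phi(Ph)-\la\Phi(Ph)\ra]\}\big\ra
\le C\theta^2\,\cD(h).
\]
\end{lemma}

The proof is given in Appendix~\ref{a:fluct}. Take $G$ from
Lemma~\ref{l:weight}. Equations~(\ref{transfer}) and (\ref{drift}) give
$\la\Phi(Ph)\ra\le\Phi(h)-(c/M_+)\cD(h)$. Therefore
\begin{equation}
\ln\la e^{\theta\Phi(Ph)}\ra\le\theta\Phi(h)
-\theta\Big(\frac c{M_+}-C\theta\Big)\cD(h).
\end{equation}
For $\theta=c/(CM_+)$ the last term vanishes, and $e^{\theta\Phi(h_t)}$ is a
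supermartingale. Since $0\le G\le C$ and $h^2\le h$, we have
$\int h\le\Phi(h)\le C\int h$. This proves Eq.~(\ref{main}).

The martingale $N_t$ is thus bounded in every $L^q$ and converges there. This
completes statement (a). The upper bound in Eq.~(\ref{tail}) follows from
Chebyshev's inequality. For $\int h\le C$, the inequality
$(\theta N)^q/q!\le e^{\theta N}-1$ gives
\begin{equation}\label{Nq}
\la N_t^q\ra\le q!\,(CM_+)^{q-1}\int h\,dx ,
\end{equation}
which contains the upper bound in Eq.~(\ref{mom}).

To bound the density, we apply Eq.~(\ref{gauss}) to the last interval and use
that $f^{-1}$ is Lipschitz:
\[
n(t+1,x)\le C\ell^{-d}\int n(t,y)h(y)\,dy,\qquad
h(y)=\exp\Big[-\frac{|y-f^{-1}(x)|^2}{C\ell^2}\Big].
\]
Here $h$ is independent of $n(t,\cdot)$, and $\int h=C\ell^d$. Hence
Eq.~(\ref{Nq}) yields Eq.~(\ref{dens}).

The restriction $D\le D_0$ is not needed for boundedness in time. With $G=1$
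and $s=0$, Lemma~\ref{l:chain}(a) gives $\Pi G\le G-cD\omega$. So
Eqs.~(\ref{main}) and (\ref{dens}) hold for every $0<D\le1$ if $M_+$ is
replaced by $\Pe$.

We record two consequences for later use. Summing Eq.~(\ref{drift}) gives the
first of the bounds
\begin{equation}\label{green}
\sum_{t\ge0}\Pi^t\omega\le CM_+,\qquad \Var\,N_\infty\le CM_+\int h\,dx .
\end{equation}
The second follows from the first and Eq.~(\ref{transfer}), because
Lemma~\ref{l:fluct} with $G=0$ gives $\Var\int Ph\le C\cD(h)$.

\section{Formation of heavy clusters}\label{s:lower}

\subsection{The second moment}

\begin{lemma}\label{l:S}
Let $\lambda\le0$ and $0<D\le D_0$. Then $S_\infty(k)\ge cM_-$ for
$0<|k|\le k_*$, where $k_*=c/\ell$ if $\lambda<0$ and $k_*=\ell^{-1/4}$ if
$\lambda=0$.
\end{lemma}

\begin{proof}
We construct a bounded function $z\ge0$ of $\kappa=|k|$ such that
$z\ge cM_-$ for $\kappa\le k_*$ and
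\begin{equation}\label{zsub}
z-\Pi z\le CS_2 .
\end{equation}

Let $\lambda<0$. Define $x_1\in(0,1)$ by $x_1^{2-p}=p/2$, take
$0<\epsilon\le(x_1/L)^p/2$, and put
\[
y(\kappa)=\ell^{-p}\big[\epsilon-(\ell\kappa)^p+(\ell\kappa)^2\big]
-\kappa^{3p/4}.
\]
This function decreases for $\ell\kappa\le x_1$ and is negative for
$x_1/L\le\ell\kappa\le x_1$. Set
\begin{equation}\label{zdef}
z(\kappa)=\max\{y(\max(\kappa,1)),\,0\}
\end{equation}
for $\ell\kappa\le x_1$, and $z=0$ otherwise. Then $z\le\epsilon\ell^{-p}$
and $|z'|\le C(1+\kappa)^{p-1}$. Also $z\ge\epsilon\ell^{-p}/2$ for
$\kappa\le c/\ell$ and small $\ell$. If $\kappa\ge L$ and $z(\kappa)>0$, then
$z(\zeta\kappa)\ge y(\zeta\kappa)$. Since $\Pi z\ge\Pi_*z-\gamma\sup z$,
parts (a) and (c) of Lemma~\ref{l:chain} give
\[
\Pi z-z\ge(1-\la\zeta^{3p/4}\ra)\kappa^{3p/4}-C\kappa^{p-1/2}
+(\la\zeta^2\ra-1-C\epsilon)\,\ell^{2-p}\kappa^2 .
\]
For small $\epsilon$ this is nonnegative when $\kappa$ exceeds a constant
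$K$.

Let $\lambda=0$. Define $z$ by Eq.~(\ref{zdef}) for all $\kappa$, with
\[
y(\kappa)=\tfrac12\ln(1/\ell)-\ln\kappa+\kappa^{-1/4}.
\]
Then $z\ge\frac14\ln(1/\ell)$ for $\kappa\le\ell^{-1/4}$, and $z=0$ for
$\kappa\ge3\ell^{-1/2}$. If $\kappa\ge L$ and $z(\kappa)>0$, the same
estimates with $\mu=1/8$ give
\[
\Pi z-z\ge(\la\zeta^{-1/4}\ra-1)\kappa^{-1/4}-C\kappa^{-3/8}
-C\ell\ln(1/\ell).
\]
The first coefficient is positive by Jensen's inequality. So the right side
is again nonnegative for $\kappa\ge K$ and small $\ell$.

In both cases $\Pi z\ge z$ is trivial where $z=0$. It remains to consider
$\kappa\le K$. The function $z$ is nonincreasing, constant on $[0,1]$ and
uniformly Lipschitz, so $0\le z(0)-z(k')\le C|k'|^2$. Parts (a) and (b) of
Lemma~\ref{l:chain} give $z-\Pi z\le Ck^2+CDk^2\sup z\le Ck^2$. Part (d) now
proves Eq.~(\ref{zsub}).

Iterating Eq.~(\ref{zsub}) and using Eq.~(\ref{St}), we get
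$z\le2CS_\infty+\Pi^tz$. We show that $\Pi^tz(k)\to0$ for $k\ne0$. By
Eq.~(\ref{struct}) of Appendix~\ref{a:chain}, the chain jumps from $k$ with a
probability at most $C\omega(k)$, and it never lands at zero. By
Eq.~(\ref{green}), the sum of $\omega$ along its path has a finite mean. So
the number of jumps is finite almost surely. A path which is never absorbed
would finally rest at a nonzero wave vector, and the sum would be infinite.
Hence the chain is absorbed almost surely, and $\Pi^tz\to0$.
\end{proof}

For $\lambda\le0$ we have $\Var\,m=\int_kS_\infty|\hat h|^2\ge cM_-$, where
$h$ is the indicator of the unit cube. For $\lambda>0$ it suffices to note
that $\la m^2\ra\ge1$. For $\lambda<0$ we also have
$\sup_t\la n^2\ra\ge\int_kS_\infty\ge c\ell^{-d-p}$. A nonnegative variable
$Y$ with unit mean satisfies $\la Y^q\ra\ge\la Y^2\ra^{q-1}$ for $q\ge2$.
This proves the lower bounds in Eq.~(\ref{mom}) and in statement (c).

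\subsection{The far tail}

We bias the ensemble so that a weak converging drift collects the particles
from a large ball. Group the intervals into blocks of length $T$. Let
$j_T(x)$ be the Wiener average of the displacement during a block, and put
\begin{equation}
\Sigma_T=\int\la e\cdot j_T(0)\;e\cdot j_T(r)\ra\,dr .
\end{equation}
The displacements in different intervals are uncorrelated. Those in the
interval $t+1$ contribute $\int\la n(t,0)n(t,r)\ra F(r)\,dr$, where $F$ is
the covariance of $e\cdot j_1$. Hence, with $\hat F\ge0$,
\begin{equation}
\Sigma_T=\sum_{t=0}^{T-1}\Big[\hat F(0)+\int_k\hat F\,S_t\Big].
\end{equation}
For $D=0$ the function $\hat F$ is analytic and not identically zero. By
continuity in $D$, $\int_{|k|\le1}k^2\hat F\,d^dk\ge c$ for small $D$.
Lemma~\ref{l:chain}(d) and Lemma~\ref{l:S}, with monotone convergence, then
give
\begin{equation}\label{Sigma}
\Sigma_3\ge c,\qquad \Sigma_T\ge cM_-T\quad\text{for some }T=T(D).
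\end{equation}
For $\lambda>0$ we take $T=3$.

\begin{lemma}\label{l:bias}
Fix $T$ with $\Sigma_T>0$. Let $b(x)$ be a smooth vector field with compact
support and with sufficiently small $\alpha=\sup|b|$. There is a law of the
velocity in one block whose relative entropy with respect to the original law
is at most $2\Sigma_T^{-1}\int|b|^2dx$, and which has the following property.
The displacement of a particle starting at any point $x$ has the mean
\[
b(x)+O(\alpha^{3/2}+\sup|\nabla b|)
\]
and a mean square at most $CT$. The required smallness and the constant in
$O(\cdot)$ may depend on $T$ and $D$. For $T=3$ they are uniform in
$D\le D_0$.
\end{lemma}

The proof is given in Appendix~\ref{a:bias}. We use biased laws independently
in successive blocks. Then the relative entropies add up, and the position of
one particle is a Markov chain.

\textit{One stage.} We first bring a particle from the ball $B_\rho$ into
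$B_{\rho/2}$. Take $A\ge1$ and $\beta=AT/\rho^2$. Let $b=-\beta x$ for
$|x|\le2\rho$, with a smooth cutoff at $3\rho$. Apply this bias during
$I=\lceil2/\beta\rceil$ blocks. Suppose that $\rho$ is large and $\beta\rho$
is small, so that the error in Lemma~\ref{l:bias} is at most $\beta\rho/10$.
As long as $|X_i|\le2\rho$,
\[
X_{i+1}=(1-\beta)X_i+\varepsilon_i+\eta_i,\qquad
|\varepsilon_i|\le\beta\rho/10,
\]
where the $\eta_i$ are martingale differences with mean squares at most $CT$.
Therefore
\[
|X_i|\le(1-\beta)^i\rho+\frac\rho{10}
+\Big|\sum_{l<i}(1-\beta)^{-l-1}\eta_l\Big| .
\]
By Kolmogorov's inequality, the last term stays below $\rho/10$ for all
$i\le I$, except with a probability $CIT/\rho^2\le C/A$. Outside this event
the particle remains in $B_{2\rho}$, and $|X_I|\le(e^{-2}+1/5)\rho<\rho/2$.
The relative entropy of the stage is at most
\[
CI\beta^2\rho^{d+2}/\Sigma_T\le CA\rho^d\,T/\Sigma_T .
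\]

\textit{A sequence of stages.} Let $R/\rho_0$ be a power of two. Apply the
stages with $\rho=R,R/2,\dots,\rho_0$ and
\[
A=A_0\min\{(R/\rho)^{1/2},(\rho/\rho_0)^{1/2}\}.
\]
The total probability of failure is at most $C/A_0$. It is below $1/4$ for a
constant $A_0$ that does not depend on $T$ or $D$. Since
$\beta\rho\le A_0T/\rho_0$, all stages are admissible if $\rho_0$ is large.
Their total relative entropy is at most $CR^dT/\Sigma_T$, which is at most
$CR^d/M_-$ by Eq.~(\ref{Sigma}).

The radius $\rho_0$ may depend on $D$. We therefore add a second sequence of
stages with $T=3$. It leads from $\rho_0$ to a radius $\rho_1$ independent of
$D$, where $\rho_0$ is chosen so that $\rho_0/\rho_1$ is a power of two. It
fails with a probability below $1/4$, and its relative entropy is at most
$C\rho_0^d$.

Let $\Q$ be the resulting law and $H$ its relative entropy. Let $Y\le|B_R|$
be the mass which starts in $B_R$ and ends in $B_{\rho_1}$. Its mean under
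$\Q$ is at least $|B_R|/2$. So the event $\Omega=\{Y\ge|B_R|/4\}$ has
$\Q(\Omega)\ge1/3$. The entropy inequality
$\Q(\Omega)\ln[1/\Prob(\Omega)]\le H+\ln2$ bounds its original probability
from below. Covering $B_{\rho_1}$ by a bounded number of unit cubes, we find
that at the final time $t$
\begin{equation}
\Prob(m_t\ge cR^d)\ge c\exp(-CR^d/M_--C\rho_0^d).
\end{equation}

Finally, apply the second bound in Eq.~(\ref{green}) conditionally on $h_t$.
By Chebyshev's inequality, $N_\infty>N_t/2$ with a conditional probability at
least $1/2$ whenever $N_t\ge CM_+$. Thus
$\Prob(m>x/2)\ge\Prob(m_t\ge x)/2$ for large $x$. Letting $R\to\infty$ at
fixed $D$ proves the lower bound in Eq.~(\ref{tail}). For $\lambda>0$ no step
in the proof of (a) and (b) required $D>0$. This completes the proof of the
Theorem.

\section{Discussion}

Reference~\cite{EKLRS02} calls clustering strong when the clusters contain a
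finite fraction of all particles. At the scale of one cell, the Theorem
decides when this happens. Since $\theta me^{\theta m/2}\le e^{\theta m}-1$,
Eq.~(\ref{main}) bounds the fraction of particles in cells heavier than $x$:
\[
\la m\,\mathbf 1_{m>x}\ra\le Ce^{-cx/M_+}.
\]
For $\lambda>0$ this bound does not depend on the diffusivity. For
$\lambda<0$, apply the Paley--Zygmund inequality to the law weighted by $m$,
and use Eq.~(\ref{mom}) with $q=2,3$. It shows that a fraction of the
particles bounded away from zero lies in cells of mass at least
$c\,\Pe^{p/2}$.

Both signs of $\lambda$ occur. Let $v=\epsilon v_0$ with a small amplitude
$\epsilon$, which corresponds to a short correlation time. Put
$B=\int_0^1\nabla v_0(t,0)\,dt$. Since $\la J\ra=1$,
\[
\la\zeta^a\ra=1+\tfrac12a\epsilon^2
\big[\la|Be|^2\ra+(a-2)\la(e\cdot Be)^2\ra\big]+O(\epsilon^3).
\]
In three dimensions let $\sigma_v$ be the ratio of the mean squares of the
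divergence and of the curl of $\int_0^1v_0\,dt$. Isotropy gives
$\la|Be|^2\ra/\la(e\cdot Be)^2\ra=5(1+\sigma_v)/(1+3\sigma_v)$. As
$\epsilon\to0$ one recovers the known white-in-time values \cite{FGV01}: the
sign of $\lambda$ changes at $\sigma_v=3$, and above this point
$p\to(\sigma_v-3)/(1+3\sigma_v)$.

Weakly inertial particles have the velocity
$v=u-\tau_p(\partial_tu+u\cdot\nabla u)$, where $u$ is the incompressible
fluid velocity and $\tau_p$ is the response time \cite{M87}. Let $u$ be a
sufficiently smooth renewing field which vanishes smoothly at the renewal
instants. For $\tau_p=0$, isotropy gives
$\la\zeta^{-d}\ra=\la1/\det J\ra=1$, so $\lambda>0$ unless $J\equiv1$. By
continuity, $\lambda>0$ for small $\tau_p$. The mass in a cell then has an
exponential tail uniformly in the Schmidt number. This is compatible with a
multifractal distribution inside the cell \cite{BFF01,BGH04}, and we do not
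claim that Eq.~(\ref{dens}) is sharp for $\lambda>0$.

Equation~(\ref{dens}) shows that compressibility and a finite correlation
time are not sufficient for an instability. The exact evolution of the pair
correlation conserves the number of pairs. The approximate operator of
Ref.~\cite{EKLRS02} has this property when its coefficients obey the
identities valid for white noise, and the growth found there appears when
these identities are violated. The models of that paper are Gaussian and have
random renewal times, so they are not literally covered by assumptions (i)
and (iii).

Other limitations should be noted. The constants have not been evaluated. The
gap between $\ln\Pe$ and $\ln^2\Pe$ at $\lambda=0$ remains open. The lower
bound in Eq.~(\ref{tail}) is asymptotic in $x$ at fixed $\Pe$. The model
contains neither inertial-range correlations nor caustics.

\medskip
\noindent\textbf{Summary}:

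$\bullet$ In flows satisfying (i)--(v), all moments of the number density
are bounded in time at a positive diffusivity. No nonlinear mechanism is
needed for their saturation.

$\bullet$ The mass in a correlation cell has an exponential tail.

$\bullet$ The moments of this mass stay bounded as $\Pe\to\infty$ if and only
if $\lambda>0$. In that case the rate of the tail is bounded above and below
independently of $\Pe$.

$\bullet$ For $\lambda<0$ the scale of the tail is of the order of
$\Pe^{p/2}$, and the $q$th moment of the density saturates at the order of
$\Pe^{(q-1)(d+p)/2}$.

\appendix

\section{Properties of the spectral transfer}\label{a:chain}

We prove Lemma~\ref{l:chain}. Put $u(x)=e^{ik\cdot f_W(x)}$. The measures
$\Pi_*(k,\cdot)$ and $\Pi(k,\cdot)$ are the spectral measures of $u$ and of
$\bar u$, respectively.

\textit{Part (a).} The fields $\bar u$ and $u-\bar u$ are uncorrelated. So
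$\Pi_*-\Pi$ is the spectral measure of $u-\bar u$, and it is positive. Its
mass is
\[
\gamma(k)=\E\big[1-\cos(\ell k\cdot(Z-Z'))\big],
\]
where, for a given $v$, $Z$ and $Z'$ are independent copies of the vector in
Eq.~(\ref{gauss}). This gives the upper bound. The density of $Z-Z'$ also
obeys Eq.~(\ref{gauss}). The set on which
$1-\cos(\ell k\cdot z)<\epsilon\min(1,Dk^2)$ is a union of parallel slabs,
and its probability is at most $C\epsilon^{1/2}$. A small fixed $\epsilon$
gives the lower bound.

\textit{Part (b).} The two moments equal $\E|\nabla u|^2=\E|J_W^Tk|^2$ and
$\E|\Delta u|^2$. The claims follow from Eq.~(\ref{gron}).

\textit{Part (c).} Take a real smooth function $\vartheta$ supported in
$|x|\le|k|^{-1/2}$, with $\int\vartheta^2=1$ and
$\int|\nabla\vartheta|^2\le C|k|$. Given $v$ and $W$, draw $k''$ from the
probability density $|\widehat{\vartheta u}|^2/(2\pi)^d$. By Plancherel's
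formula, the conditional mean of $|k''-J_W^Tk|^2$ is
\[
\int|\nabla\vartheta|^2dx
+\int\vartheta^2\,|(\nabla f_W(x)-J_W)^Tk|^2dx\le C|k| .
\]
The unconditional characteristic function of $k''$ is
$\int\vartheta(x)\vartheta(x+r)\,dx$ times that of $\Pi_*(k,\cdot)$. So $k''$
has the law of a sum of two independent vectors. One has the law
$\Pi_*(k,\cdot)$, and the other has a mean square at most $C|k|$. Gluing the
two couplings, we obtain a vector $k'$ with the law $\Pi_*(k,\cdot)$ such
that
\begin{equation}\label{couple}
\E|k'-J_W^Tk|^2\le C|k| .
\end{equation}

We compare $\phi(|k'|/K)$ with $\phi(|J_W^Tk|/K)$. On the event
$|k'|\ge|k|/(2L)$, the derivative of $\phi$ between these points is at most
$C\kappa^{\mu-1}$. By Eq.~(\ref{couple}), this event contributes at most
$C\kappa^\mu|k|^{-1/2}$. The complementary event has a probability at most
$C/|k|$. On it the difference is at most $C(1+\kappa)^\mu$ if $\mu>0$, and at
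most $C$ if $\mu<0$. Since $\mu\ge-1/2$ and $\epsilon\le\kappa\le|k|$, its
contribution is at most $C_\epsilon\kappa^\mu|k|^{-1/2}$. Replacing $J_W$ by
$J$ adds an error $C\ell\kappa^\mu$, by Eq.~(\ref{gron}).

\textit{Part (d).} The field $U_k(x)=e^{-ik\cdot x}\bar u(x)$ is homogeneous,
and its covariance is integrable. Let $\pi(k,\cdot)$ be the spectral density
of its fluctuating part. Then
\begin{equation}\label{struct}
\Pi(k,dk')=|\la U_k\ra|^2\,\delta_k(dk')
+\pi(k,k'-k)\,\frac{d^dk'}{(2\pi)^d},
\qquad 1-|\la U_k\ra|^2\le C\min(k^2,1).
\end{equation}
By Eq.~(\ref{St}), $S_2(k)/k^2$ is bounded below by
\[
\Psi=\int_{k'}k^{-2}\pi(k,k')\,S_1(k+k').
\]
Write $k=\kappa e$ with $0\le\kappa\le K$. The field $(U_k-1)/\kappa$ is
bounded and continuous in $(D,\kappa,e)$, and its limit at $\kappa=0$ is
$ie\cdot j_1$. The field $n(1,x)=\overline{\det\nabla f_W^{-1}(x)}$ is
bounded and continuous in $D$. The covariances of both fields are bounded by
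$Ce^{-cr^2}$. So the integrand is continuous in $(D,\kappa,e)$, and $\Psi$ is
lower semicontinuous by Fatou's lemma.

Let $D=0$. By (v), $S_1$ is the Fourier transform of a nonzero function with
compact support. It is therefore analytic and positive almost everywhere. The
integral of $k^{-2}\pi(k,\cdot)$ is the variance of $(U_k-1)/\kappa$. If this
variance vanished, $e\cdot[f(x)-x]$ would not depend on $x$. Then $J^Te=e$
almost surely, contrary to Eq.~(\ref{zeta}). Hence $\Psi>0$ for $D=0$.
Compactness in $(\kappa,e)$ gives a uniform lower bound for small $D$.

\section{Fluctuations during one interval}\label{a:fluct}

We prove Lemma~\ref{l:fluct}. For a function $Y$ of the velocity, let
$\|Y\|_*$ be the least $\sigma\ge0$ such that
$\ln\la e^{\theta(Y-\la Y\ra)}\ra\le\theta^2\sigma^2$ for all real $\theta$.
By H\"older's inequality this seminorm obeys the triangle inequality, both
for sums and for Wiener averages.

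Suppose that $Y=\sum_{z\in\mathbb Z^d}Y_z$, where $Y_z$ depends on the
velocity within the distance $R\ge1$ from $z$ and differs from a constant by
at most $b_z$. By (iv), the terms split into at most $CR^d$ families of
independent variables. Hoeffding's lemma for each family and the triangle
inequality give (cf.\ Ref.~\cite{J04})
\begin{equation}\label{hoef}
\|Y\|_*^2\le CR^d\sum_zb_z^2 .
\end{equation}

\subsection{Local oscillations}

Let $\|\cdot\|_-$ be the norm of the Sobolev space $H^{-s/2}$. It does not
exceed the $L^2$ norm. Let $\chi_{z,R}$ be a standard cutoff which equals one
in the ball of radius $R$ around $z$ and vanishes outside the ball of radius
$2R$. We claim that there are numbers $c_z\in[0,1]$ such that
\begin{equation}\label{osc}
\sum_za_z^2\le CR^{d+2}\,\cD(h),\qquad a_z=\|\chi_{z,R}(h-c_z)\|_- .
\end{equation}

Write $h=h^<+h^>$ with $\hat h^<=e^{-k^2}\hat h$. Let $c_z$ be the mean of
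$h^<$ over the larger ball. Poincar\'e's inequality gives
\[
\sum_z\|\chi_{z,R}(h^<-c_z)\|_{L^2}^2\le CR^{d+2}\|\nabla h^<\|_{L^2}^2 .
\]
The map $(\varphi_z)\mapsto\sum_z\chi_{z,R}\varphi_z$ has a norm at most
$CR^{d/2}$ from $l^2(L^2)$ to $L^2$ and from $l^2(H^1)$ to $H^1$.
Interpolation and duality give
$\sum_z\|\chi_{z,R}h^>\|_-^2\le CR^d\|h^>\|_-^2$. Both
$\|\nabla h^<\|_{L^2}^2$ and $\|h^>\|_-^2$ are at most $C\cD(h)$, which
proves Eq.~(\ref{osc}).

Now let $\chi$ be a fixed smooth function with compact support, translated to
a point $z'$. By Eq.~(\ref{gron}), the map
$\varphi\mapsto[(\chi\varphi)\circ f_W^{-1}]\det\nabla f_W^{-1}$ is uniformly
bounded in $L^2$ and in $H^1$, and hence in $H^{s/2}$. Its images are
supported where $\chi_{z,R}=1$, provided that $R\ge C(1+|z-z'|+\|W\|)$. By
duality, for every realization of $v$,
\begin{equation}\label{comp}
\|\chi\,(h\circ f_W-c_z)\|_-\le Ca_z .
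\end{equation}

\subsection{The linear and the quadratic terms}

Take a smooth partition of unity $\chi_z(x)=\chi(x-z)$, $z\in\mathbb Z^d$,
where $\chi$ has compact support. Fix $W$ and let $R=C(1+\|W\|)$. By
Eq.~(\ref{comp}), the integral $\int\chi_z\,(h\circ f_W)$ differs from
$c_z\int\chi$ by at most $Ca_z$. Equations~(\ref{hoef}) and (\ref{osc}) give
$\|\int h\circ f_W\|_*\le CR^{d+1}\cD(h)^{1/2}$. Averaging over $W$, we
obtain $\|\int Ph\|_*\le C\cD(h)^{1/2}$.

Let $g$ be the distribution with the Fourier transform $G$, and put
$g_y=\chi_yg$ for $y\in\mathbb Z^d$. Integration by parts in the convolution
$\hat\chi_y*G$, with Eq.~(\ref{symbol}), shows that for every $N$
\begin{equation}\label{gy}
|\hat g_y(k)|\le C_N(1+|y|)^{-N}(1+|k|)^{-s}.
\end{equation}
Let $\tilde\chi$ be a smooth cutoff which equals one near the set of
differences of points of the support of $\chi$. The quadratic term
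$\int_kG|\widehat{Ph}|^2$ is the average over independent $W,W'$ of
$\sum_y\sum_zY_{y,z}$, where
\[
Y_{y,z}=\int\big(\chi_z\,h\circ f_W\big)\;
g_y*\big(\tilde\chi_{z-y}\,h\circ f_{W'}\big)\,dx .
\]
By Eq.~(\ref{gy}), this bilinear form is bounded on
$H^{-s/2}\times H^{-s/2}$ with the norm $C_N(1+|y|)^{-N}$. Both arguments
have bounded $L^2$ norms, because $0\le h\le1$.

Take $R=C(1+|y|+\|W\|+\|W'\|)$, and replace $h$ by $c_z$ in one argument and
then in the other. Equation~(\ref{comp}) shows that $Y_{y,z}$ differs from a
constant by at most $C_N(1+|y|)^{-N}a_z$. It depends only on the velocity
within the distance $R$ from $z$. Therefore
\[
\Big\|\sum_zY_{y,z}\Big\|_*\le C_N(1+|y|)^{-N}R^{d+1}\,\cD(h)^{1/2}.
\]
We take $N=2d+2$, sum over $y$, and average over $W$ and $W'$. Together with
the linear term this gives $\|\Phi(Ph)\|_*\le C\cD(h)^{1/2}$, which is the
assertion of the lemma.

\section{The biased ensemble}\label{a:bias}

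We prove Lemma~\ref{l:bias}. Let $\xi_W(x)$ be the displacement during a
block, and let $\|W\|$ now denote the supremum over the block. The field
\[
j^B(x)=\overline{\xi_W(x)\,\mathbf 1_{\|W\|\le B}}
\]
is bounded, has zero mean by the reflection symmetry, and depends on the
velocity within the distance $B'=C(T+B)$ from $x$.

Divide space into cubes $Q$ of side $\Lambda$ with centers $x_Q$. Let $Q'$ be
the concentric cube of side $\Lambda-2B'-2$, and put $Y_Q=\int_{Q'}j^B\,dx$.
These bounded vectors have zero means. They depend on regions at mutual
distances at least two, so they are independent. Define
\[
\Sigma'=\frac{\la(e\cdot Y_Q)^2\ra}{\Lambda^d},\qquad
\Sigma''=\frac{|Q'|}{\Lambda^d}\int\la e\cdot j_T(0)\;e\cdot j^B(r)\ra\,dr .
\]
By symmetry the corresponding matrices are multiples of the unit matrix. The
covariances have Gaussian decay, so both numbers tend to $\Sigma_T$ as
$\Lambda\to\infty$ and then $B\to\infty$. Fix $B$ and $\Lambda$ so that both
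are within ten percent of $\Sigma_T$. For $T=3$ this choice is uniform in
$D$, by Eq.~(\ref{Sigma}).

Put $a=b/\Sigma''$. The biased law has the density
\begin{equation}\label{tilt}
\prod_Q\big[1+a(x_Q)\cdot Y_Q\big]
\end{equation}
with respect to the original law, averaged over a uniformly distributed shift
of the lattice. For small $\alpha$ the factors are positive. They are
independent and have unit means. Since $(1+y)\ln(1+y)\le y+y^2$, the relative
entropy for a fixed lattice is at most $\Lambda^d\Sigma'\sum_Q|a(x_Q)|^2$. By
convexity, after averaging over the shift it is at most
$\Sigma'\int|a|^2\le2\Sigma_T^{-1}\int|b|^2$.

The displacement is the sum of the Brownian term, which is not affected by
the bias, and the bounded term $V=\int_0^Tv(t,X(t))\,dt$. Fix a path with
$\|W\|\le\alpha^{-1/(4d)}$. Then $V$ depends on the velocity in a ball which
is within unit distance of only $O(\alpha^{-1/4})$ cubes. The other factors
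in Eq.~(\ref{tilt}) are jointly independent of $V$ and of the factors of
these cubes, so they average to one. The remaining product is
\begin{equation}\label{expand}
1+\sum a(x_Q)\cdot Y_Q+O(\alpha^{3/2}).
\end{equation}
Paths with a larger $\|W\|$ contribute $O(\alpha^2)$, both to the exact mean
and to the terms of this expansion. The unbiased mean of $V$ is zero. Hence
the biased mean displacement is
\[
\sum_Q\la j_T(x)\;a(x_Q)\cdot Y_Q\ra+O(\alpha^{3/2}).
\]
Replacing $a(x_Q)$ by $a(x)$ makes an error $O(\sup|\nabla b|)$, because the
covariances decay rapidly. Averaging over the shift then turns the sum into
$\Sigma''a(x)=b(x)$.

Finally, Eq.~(\ref{expand}) shows that the bias changes the mean of $|V|^2$
by $O(\alpha^{3/4})$. The unbiased displacement is a sum of $T$ uncorrelated
terms with bounded mean squares. So for small $\alpha$ the biased mean square
displacement is at most $CT$, with $C$ independent of $T$ and $D$.

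\begin{thebibliography}{99}

\bibitem{M87} M. R. Maxey, J. Fluid Mech. \textbf{174}, 441 (1987).

\bibitem{CDGS04} J. R. Cressman, J. Davoudi, W. I. Goldburg, and
J. Schumacher, New J. Phys. \textbf{6}, 53 (2004).

\bibitem{S03} R. A. Shaw, Annu. Rev. Fluid Mech. \textbf{35}, 183 (2003).

\bibitem{BGM24} J. Bec, K. Gustavsson, and B. Mehlig, Annu. Rev. Fluid Mech.
\textbf{56}, 189 (2024).

\bibitem{EKLRS02} T. Elperin, N. Kleeorin, V. S. L'vov, I. Rogachevskii, and
D. Sokoloff, Phys. Rev. E \textbf{66}, 036302 (2002).

\bibitem{EKR96} T. Elperin, N. Kleeorin, and I. Rogachevskii, Phys. Rev.
Lett. \textbf{77}, 5373 (1996).

\bibitem{BFF01} E. Balkovsky, G. Falkovich, and A. Fouxon, Phys. Rev. Lett.
\textbf{86}, 2790 (2001); arXiv:chao-dyn/9912027.

\bibitem{BGH04} J. Bec, K. Gaw\c{e}dzki, and P. Horvai, Phys. Rev. Lett.
\textbf{92}, 224501 (2004).

\bibitem{LJ85} Y. Le Jan, Z. Wahrsch. Verw. Gebiete \textbf{70}, 609 (1985).

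\bibitem{BH86} P. Baxendale and T. E. Harris, Ann. Probab. \textbf{14}, 1155
(1986).

\bibitem{DLJ88} R. W. R. Darling and Y. Le Jan, in \textit{S\'eminaire de
Probabilit\'es XXII}, Lecture Notes in Math. Vol. 1321 (Springer, Berlin,
1988), p. 175.

\bibitem{DS09} G. Dimitroff and M. Scheutzow, Stochastic Process. Appl.
\textbf{119}, 588 (2009).

\bibitem{WM03} M. Wilkinson and B. Mehlig, Phys. Rev. E \textbf{68},
040101(R) (2003).

\bibitem{DG22} A. Dunlap and Y. Gu, J. Funct. Anal. \textbf{282}, 109372
(2022).

\bibitem{RS05} F. Rassoul-Agha and T. Sepp\"al\"ainen, Probab. Theory Relat.
Fields \textbf{133}, 299 (2005).

\bibitem{DP25} H. Drillick and S. Parekh, arXiv:2510.22155.

\bibitem{K26} T. Komorowski, arXiv:2612.37118.

\bibitem{CLMNW96} S. N. Coppersmith, C.-h. Liu, S. Majumdar, O. Narayan, and
T. A. Witten, Phys. Rev. E \textbf{53}, 4673 (1996).

\bibitem{TLD17} T. Thiery and P. Le Doussal, J. Phys. A \textbf{50}, 045001
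(2017).

\bibitem{BC07} J. Bec and R. Ch\'etrite, New J. Phys. \textbf{9}, 77 (2007).

\bibitem{K68} R. H. Kraichnan, Phys. Fluids \textbf{11}, 945 (1968).

\bibitem{AFOG96} T. M. Antonsen, Z. Fan, E. Ott, and E. Garcia-Lopez, Phys.
Fluids \textbf{8}, 3094 (1996).

\bibitem{BFP24} J. Bedrossian, P. Flynn, and S. Punshon-Smith,
arXiv:2410.19251.

\bibitem{BDGJL15} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, and
C. Landim, Rev. Mod. Phys. \textbf{87}, 593 (2015).

\bibitem{DM10} F. Delarue and S. Menozzi, J. Funct. Anal. \textbf{259}, 1577
(2010).

\bibitem{MPZ21} S. Menozzi, A. Pesce, and X. Zhang, J. Differential Equations
\textbf{272}, 330 (2021).

\bibitem{FGV01} G. Falkovich, K. Gaw\c{e}dzki, and M. Vergassola, Rev. Mod.
Phys. \textbf{73}, 913 (2001).

\bibitem{J04} S. Janson, Random Struct. Algorithms \textbf{24}, 234 (2004).

\end{thebibliography}

\end{document}
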